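\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newenvironment{proof}{\noindent{\it Proof.}\hspace{0.5ex}}{\hfill$\Box$\par\medskip}

\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gq}{\mathfrak{q}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gn}{\mathfrak{n}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gc}{\mathfrak{c}}
\newcommand{\gv}{\mathfrak{v}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ua}{\underline{a}}
\newcommand{\lc}[3]{{\mathrm H}^{#1}_{#2}(#3)}
\newcommand{\RG}{{\mathbf R}\Gamma}
\newcommand{\Kos}{{\mathrm K}}
\newcommand{\D}{{\mathrm D}}
\newcommand{\e}{{\mathrm e}}
\newcommand{\jm}{{\mathrm j}}
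\newcommand{\ra}{\longrightarrow}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\hdeg}{hdeg}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title{\Large The optimal exponent in the length formula\\ for j-multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The length formula expresses the j-multiplicity of an ideal $I$ through
general elements of $I$ and a colon by $I^n$, where $n$ is large and
unspecified. We prove that $n$ can be chosen independently of $I$.
For a Cohen-Macaulay module of dimension $d \geq 2$ and multiplicity $e$
one can take $n = d + e - 2$, and this is optimal for every $d$ and $e$.
Without the Cohen-Macaulay hypothesis there is no bound in terms of $d$ and
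$e$, and we give one in terms of the homological degree.
\end{abstract}

\section{Introduction}
Let $I$ be a proper ideal of a Noetherian local ring $(R, \gm)$ with infinite
residue field, and let $M$ be a finitely generated $R$-module of dimension
$d \geq 2$. The {\it j-multiplicity} of $I$ on $M$ is
\[
\jm_d(I, M) = \lim_{n \rightarrow \infty} \frac{(d-1)!}{n^{d-1}}\,
\len \lc{0}{\gm}{I^nM/I^{n+1}M}\,.
\]
Its computation rests on the length formula, which goes back to Achilles and
Manaresi \cite{am1}. In the form proved by Nishida and Ulrich \cite[3.6]{nu},
it says that general elements $a_1, \dots, a_d$ of $I$ satisfy
\begin{equation}\label{eq:lf}
\jm_d(I, M) = \len M \big/ \big( ((a_1, \dots, a_{d-1})M :_M I^n) + a_dM \big)
\end{equation}
for $n \gg 0$. One may take $n = 1$ when $M = R$ is Cohen-Macaulay and $I$
satisfies $G_d$ and an Artin-Nagata condition \cite[3.9]{nu}; see also
\cite{fm}. For an arbitrary ideal, (\ref{eq:lf}) and the related formulas for
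the multiplicity sequence and the polar multiplicities
(\cite{am2}, \cite{ptuv}, \cite{cpu}) use the full saturation by $I$.
To our knowledge no exponent independent of $I$ has been given,
even for regular rings.

We show that such an exponent always exists, and we find the best one in the
Cohen-Macaulay case. Write $\e(M)$ for the multiplicity of $M$ with respect to
$\gm$. Our main result, Theorem \ref{main}, makes no assumption on $I$ or on
the characteristic. {\it If $M$ is Cohen-Macaulay, then {\rm (\ref{eq:lf})}
holds for all}
\begin{equation}\label{eq:cm}
n \geq d + \e(M) - 2\,.
\end{equation}
Thus $n = d - 1$ suffices for every ideal of a regular local ring.
For each $d \geq 2$ and $e \geq 1$ there is a hypersurface domain of dimension
$d$ and multiplicity $e$ in which (\ref{eq:cm}) cannot be lowered.
On the other hand, for domains of dimension $d$ and multiplicity $2$ that are
not Cohen-Macaulay the required exponent is unbounded, so a finer invariant is
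needed. {\it For an arbitrary $M$, the formula {\rm (\ref{eq:lf})} holds for all}
\begin{equation}\label{eq:gen}
n \geq d + \hdeg(M) - 2 + \binom{c}{2}\,.
\end{equation}
Here $\hdeg$ is Vasconcelos' homological degree \cite{v}, and $c \leq d - 1$
is the dimension of the Matlis dual of $\lc{d-1}{\gm}{M}$, with $c = 0$ if this
module vanishes. For Cohen-Macaulay modules (\ref{eq:gen}) is (\ref{eq:cm}).
We do not know whether the term $\binom{c}{2}$, which is zero for $c \leq 1$,
can be omitted.

The closest earlier results are the theorems of Brian\c{c}on-Skoda type.
For an $s$-generated ideal $J$ one has $\overline{J^s} \subseteq J$ in regular
rings \cite{ls}, and more generally in pseudo-rational rings
(\cite{lt}, \cite{mmrs}). For reduced excellent local rings there is a uniform
exponent (\cite{hu}, \cite{mmrs}), and explicit values are known for several
classes of mild singularities (see \cite{mmrs}, \cite{lp}).
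These theorems do not apply directly to (\ref{eq:lf}), because
$(a_1, \dots, a_{d-1})$ is not a reduction of $I$ when $\jm_d(I, M) \neq 0$.
We do borrow their method of combining the Koszul complex on a blow-up with a
splitting in the derived category, in the form given to it by
Ma, McDonald, R.G.\ and Schwede \cite{mmrs}.
The new ingredient is a vanishing theorem, which provides such a splitting for
every Cohen-Macaulay module after a twist by $I^{\e(M)-1}$.

Section 2 proves this vanishing theorem for Rees modules. In Section 3 we use
it to bound saturations and to obtain the main theorem. As corollaries we treat
all the polar ideals of $I$, and we show that
$(\overline{J})^{s + \e(R) - 1} \subseteq J$ in every Cohen-Macaulay local ring.
Section 4 contains the two families of examples mentioned above.

\section{Graded case}
In this section $(R, \gm)$ is any Noetherian local ring,
$I = (u_1, \dots, u_m)$ is any ideal, and $M$ is a finitely generated
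$R$-module of dimension $d \geq 1$. We put
\[
\cM = \oplus_{n \geq 0}\, I^nMt^n, \qquad G = \gr_I(M), \qquad X = \Proj R[It],
\]
and write $\cF$ for the sheaf on $X$ associated to $\cM$.
For $k \geq 0$ let $C_k = C_k(I, M)$ be the component of degree $k$ of the
\v{C}ech complex $0 \rightarrow \cM \rightarrow \oplus_i\, \cM_{u_it}
\rightarrow \cdots$.
Its cohomology modules $\lc{i}{It}{\cM}_k$ are finitely generated, are supported
in ${\rm V}(I)$, and vanish for $k \gg 0$.
Setting $t = 1$, we view $C_0 \supseteq C_1 \supseteq \cdots$ as subcomplexes of
the \v{C}ech complex of $M$ with respect to $u_1, \dots, u_m$.
There is an exact triangle
\begin{equation}\label{eq:tri}
C_k \ra I^kM \ra \RG(X, \cF(k)) \ra C_k[1]\,.
\end{equation}
We denote the composition $C_k \rightarrow I^kM \subseteq M$ by
$\theta_k = \theta_k(I, M)$.
Local cohomology of a complex means hypercohomology.

\begin{lem}\label{basic}
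The following assertions hold.
\begin{itemize}
\item[{\rm (i)}]
$\lc{i}{\gm}{C_k} = 0$ for all $i > d$ and $k \geq 0$.
\item[{\rm (ii)}]
If $I$ is generated by a system of parameters for $R$ and $\dim R = d$,
then $\lc{d}{\gm}{C_0} = 0$.
\item[{\rm (iii)}]
Suppose that $R$ and $M$ are Cohen-Macaulay of dimension one, $R/\gm$ is
infinite and $I$ contains a regular element.
Then $C_k$ is exact for $k \geq \e(M) - 1$.
\end{itemize}
\end{lem}
\begin{proof}
(i) The quotient $C_k/C_{k+1}$ is the component of degree $k$ of the \v{C}ech
complex of $G$. Hence
$\lc{i}{\gm}{C_k/C_{k+1}} = \lc{i}{(\gm, It)}{G}_k = 0$ for $i > d$,
as $\dim G \leq d$. Now use descending induction on $k$.

(ii) Let $I = (x_1, \dots, x_d)$. The cohomology of $C_0$ has finite length, so
$\lc{d}{\gm}{C_0} = {\rm H}^d(C_0)$. This module is generated by the classes of
fractions $w\,x_1^{\alpha_1} \cdots x_d^{\alpha_d}/(x_1 \cdots x_d)^j$ with
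$w \in M$ and $\sum \alpha_i = dj$. Some $\alpha_i$ is at least $j$,
so each such fraction is a coboundary.

(iii) This is the usual argument for bounding reduction numbers in dimension one.
Choose a reduction $aR$ of $I$ and put $B = R[I/a]$. Then $B$ is finite over $R$
and $X = \Spec B$. The modules $M_n = a^{-n}I^nM$ form an increasing chain with
union $M' = MB$. Since $M'$ is Cohen-Macaulay with $\e(M') = \e(M)$, the vector
space $M'/\gm M'$ has dimension at most $\e(M)$.
Let $V_n$ be the image of $M_n$ in this space. Then $V_{n+1} = (I/a)V_n$,
the union of the $V_n$ is the whole space, and so $V_0 \neq 0$.
Thus the $V_n$ increase strictly until they fill the space, which happens by
$n = \e(M) - 1$. For $k \geq \e(M) - 1$ Nakayama's lemma gives $M_k = M'$,
that is, $I^kM = a^kM' = \Gamma(X, \cF(k))$. We conclude by (\ref{eq:tri}).
\end{proof}

We want to show that $\lc{d}{\gm}{\theta_k} = 0$ for $k \geq \e(M) - 1$.
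Duality turns this into a local question on $X$.
By a {\it pair of dimension $d$} we mean an excellent local ring $(A, \gn)$
with a dualizing complex such that $\dim A/P = d$ for all $P \in \Ass A$,
together with a finitely generated torsion-free $A$-module $N$ with
$\Supp N = \Spec A$.
Let $\pi : Y \rightarrow \Spec A$ be a composition of blow-ups of ideals of $A$
that contain regular elements. For another such ideal $J$, let $JN\cO_Y$ be the
sheaf $\pi^*(JN)$ modulo torsion. With $\omega_A^\bullet$ the normalized
dualizing complex, we put
\[
\omega(JN\cO_Y) = {\mathcal Ext}^{-d}(JN\cO_Y,\, \pi^!\omega_A^\bullet)\,,
\qquad \omega(N) = {\rm Ext}^{-d}_A(N, \omega_A^\bullet)\,.
\]
We use the following standard facts (see \cite{ha}, \cite{sch}).
\begin{itemize}
\item[(a)]
The sheaf $\omega(JN\cO_Y)$ is torsion-free and satisfies $S_2$, and the lower
${\mathcal Ext}$ sheaves vanish. Its generic stalks are those of $\omega(N)$.
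So an element of $\omega(N)$ is a rational section of it, and this section is
regular if and only if it is regular at the points of codimension one.
\item[(b)]
$\Gamma(Y, \omega(JN\cO_Y)) =
{\rm Ext}^{-d}_A(\RG(Y, JN\cO_Y), \omega_A^\bullet)$, and the Matlis dual of
this module is $\lc{d}{\gn}{\RG(Y, JN\cO_Y)}$.
For a further blow-up $Y' \rightarrow Y$ this gives an inclusion
$\Gamma(Y', \omega(JN\cO_{Y'})) \subseteq \Gamma(Y, \omega(JN\cO_Y))$
of modules of rational sections.
\item[(c)]
The stalks of $\cO_Y$ and $N\cO_Y$ at a point $y$ form a pair of dimension
$\dim \cO_{Y,y}$. The formation of $\omega$, on $Y$ and on blow-ups of $Y$,
commutes with localization at $y$.
\end{itemize}
We say that $J$ is {\it $k$-good} for $N$ if $\lc{d}{\gn}{\theta_k(J, N)} = 0$.

\begin{lem}\label{crit}
Let $Y$ be the blow-up of $J$. Then $J$ is $k$-good for $N$ if and only if every
element of $\omega(N)$ is a regular section of $\omega(J^kN\cO_Y)$.
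It is enough to test this at the points of codimension one.
\end{lem}
\begin{proof}
Dualizing (\ref{eq:tri}) and using (b), we get an exact sequence
\[
\Gamma(Y, \omega(J^kN\cO_Y)) \ra \omega(J^kN) \ra
{\rm Ext}_A^{-d}(C_k(J, N), \omega_A^\bullet)\,.
\]
By local duality, $J$ is $k$-good exactly when the submodule $\omega(N)$ of
$\omega(J^kN)$ maps to zero on the right. The last assertion is (a).
\end{proof}

The next two lemmas adapt the method of quadratic transformations along a prime
divisor (cf.\ \cite{ab}, \cite{ls}). We blow up parameter ideals instead of
maximal ideals.

\begin{lem}\label{step}
Let $(A, N)$ be a pair of dimension $d$ with algebraically closed residue field
$\kappa$, and let $W$ be the blow-up of a parameter ideal
$\gq = (x_1, \dots, x_d)$. For a closed point $w \in W$ put $A' = \cO_{W,w}$ and
$N' = (N\cO_W)_w$. Then $(A', N')$ is a pair of dimension $d$ with residue field
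$\kappa$, and the following hold.
\begin{itemize}
\item[{\rm (i)}]
Number the $x_j$ so that $\gq A' = x_1A'$, and choose $c_j \in A$ so that
$x_j/x_1 - c_j$ is not a unit of $A'$. Then
\[
\gq' = (x_1,\; x_2/x_1 - c_2,\; \dots,\; x_d/x_1 - c_d)
\]
is a parameter ideal of $A'$ and $\e(\gq'; N') = \e(\gq; N)$.
\item[{\rm (ii)}]
If $JA'$ is $k$-good for $N'$ for every closed point $w$,
then $J$ is $k$-good for $N$.
\end{itemize}
\end{lem}
\begin{proof}
The first assertion follows from the dimension formula and the Nullstellensatz.

(i) The ring $\gr_\gq(A)$ modulo the nilpotent ideal $\gn\gr_\gq(A)$ is a
polynomial ring in $d$ variables over $\kappa$. Therefore $\gr_\gq(N)$ has
length $\e(\gq; N)$ at the unique minimal prime of $\gr_\gq(A)$.
Now $A'/x_1A'$ is the local ring of $\Proj \gr_\gq(A)$ at $w$, and $N'/x_1N'$ is
the stalk of the sheaf associated to $\gr_\gq(N)$.
The reduced ring of $A'/x_1A'$ is a local ring of ${\mathbb P}^{d-1}_\kappa$,
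in which the elements $x_j/x_1 - c_j$ form a regular system of parameters.
By the associativity formula their multiplicity on $N'/x_1N'$ is $\e(\gq; N)$.
As $x_1$ is regular on $N'$, this multiplicity equals $\e(\gq'; N')$.

(ii) By \ref{basic} (ii) the ideal $\gq$ is $0$-good for $N$, so
$\omega(N) \subseteq \Gamma(W, \omega(N\cO_W))$ by \ref{crit}.
Let $Y$ be the blow-up of $J$ and $Y'$ the blow-up of $J\cO_W$.
Every point of $W$ specializes to a closed point. Hence the hypothesis,
\ref{crit} and (c) show that all sections of $\omega(N\cO_W)$ over $W$ are
regular sections of $\omega(J^kN\cO_{Y'})$.
As $Y'$ is also a blow-up of $Y$, we get from (b)
\[
\omega(N) \subseteq \Gamma(Y', \omega(J^kN\cO_{Y'}))
\subseteq \Gamma(Y, \omega(J^kN\cO_Y))\,.
\]
Now apply \ref{crit} again.
\end{proof}

\begin{lem}\label{val}
Let $(A_i, \gq_i)_{i \geq 0}$ be an infinite sequence in which each term arises
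from the preceding one as in {\rm \ref{step} (i)}. Suppose that the $c_j$ are
always taken from $A_0$, and that the parameters are renumbered only when the
first one does not generate $\gq_iA_{i+1}$.
Let $V$ be a discrete valuation ring with compatible local homomorphisms
$A_i \rightarrow V$, such that $V$ and the image of $A_0$ have the same fraction
field. Then the residue field of $V$ is algebraic over $\kappa$.
\end{lem}
\begin{proof}
Let $v$ be the valuation, with values in ${\mathbb Z} \cup \{\infty\}$.
Each $v(\gq_i)$ is a positive integer. A generator $x$ of $\gq_i$ generates
$\gq_iA_{i+1}$ if and only if $v(x) = v(\gq_i)$.
The first generator of $\gq_{i+1}$ has value $v(\gq_i)$, so the numbers
$v(\gq_i)$ do not increase. Once they are constant, no renumbering takes place.
After dropping finitely many terms we may assume that this is so from the start.

Put $A = A_0$, $\gq_0 = (x, y_2, \dots, y_d)$ and
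$\gv_n = \{ f \in A \mid v(f) \geq n \}$.
The generators of $\gq_n$ are $x$ and the elements $z_j/x^n$, where
\[
z_j = y_j - c_{j1}x - \cdots - c_{jn}x^n \quad \mbox{with } c_{jl} \in A\,.
\]
Thus $(x^n, z_2, \dots, z_d) \subseteq \gv_n$ and
$(x, z_2, \dots, z_d) = \gq_0$. It follows that
\begin{equation}\label{eq:lin}
\len A/\gv_n \leq n \cdot \len A/\gq_0 \quad \mbox{for all } n \geq 1\,.
\end{equation}
Suppose that there are $f, g \in A$ of the same finite value $b$ such that the
residue of $f/g$ is transcendental over $\kappa$. Multiplying both by $x$,
we may assume $b > 0$. Then the $l + 1$ monomials of degree $l$ in $f, g$ are
linearly independent in the $\kappa$-vector space $\gv_{lb}/\gv_{lb+1}$.
Hence $\len A/\gv_{nb} \geq \binom{n+1}{2}$, which contradicts (\ref{eq:lin})
for large $n$.
\end{proof}

\begin{thm}\label{van}
Suppose that $I \not\subseteq P$ for some $P \in \Supp M$ with $\dim R/P = d$.
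Then $\lc{d}{\gm}{\theta_k} : \lc{d}{\gm}{C_k} \rightarrow \lc{d}{\gm}{M}$
is the zero map for all $k \geq \e(M) - 1$.
\end{thm}
\begin{proof}
We argue by induction on $d$. After a flat local extension $R \rightarrow R'$
with $\gm R'$ maximal, we may assume that $R$ is complete with algebraically
closed residue field $\kappa$. Factoring out the largest submodule of dimension
less than $d$ changes neither $\lc{d}{\gm}{M}$ nor $\e(M)$, so we may assume that
all associated primes of $M$ have dimension $d$.

Let $h$ be the sum of the lengths of $M_P$ for $P \in \Ass M \cap {\rm V}(I)$,
and put $M' = I^hM$. Then $M'_P = 0$ for these $P$, and $M'_P = M_P$ for the
other associated primes. So $M' \neq 0$, the ideal $I$ contains an $M'$-regular
element, and $\e(M') \leq \e(M) - h$. Moreover $C_k(I, M) = C_{k-h}(I, M')$, and
$\theta_k(I, M)$ factors through $\theta_{k-h}(I, M')$.
We may thus replace $(M, k)$ by $(M', k - h)$, and then $R$ by $R/\ann M$.
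Now $(R, M)$ is a pair and $I$ contains a regular element.
If $d = 1$, we are done by \ref{basic} (iii).

Let $d \geq 2$ and suppose that $I$ is not $k$-good for $M$.
Start with $(A_0, N_0) = (R, M)$ and a minimal reduction $\gq_0$ of $\gm$.
By \ref{step} we can construct an infinite sequence $(A_i, N_i, \gq_i)$,
following the conventions of \ref{val}, such that $IA_i$ is not $k$-good for
$N_i$ and
\[
\e(N_i) \leq \e(\gq_i; N_i) = \e(M) \leq k + 1\,.
\]
The multiplicity of an excellent local domain does not increase under
localization \cite[(40.1)]{na}. By the associativity formula we get
$\e((N_i)_\gp) \leq k + 1$ for every prime $\gp$ of $A_i$.
So, by induction, $I(A_i)_\gp$ is $k$-good for $(N_i)_\gp$ whenever $\gp$ is
neither minimal nor maximal. By \ref{crit} and (c), the blow-up $X_i$ of $IA_i$
must have a point $\xi_i$ of codimension one in its closed fiber.
By the dimension formula, the residue field of $\xi_i$ has transcendence degree
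$d - 1$ over $\kappa$.

Choose a minimal prime of $\cO_{X_i, \xi_i}$. It corresponds to a minimal prime
$P_i$ of $R$, and the quotient by it is dominated by a valuation ring $V_i$ of
the fraction field of $R/P_i$.
Since $X_i$ is closed in $X \times_R \Spec A_i$ and $A_i$ has residue field
$\kappa$, the closed fiber of $X_i$ is a closed subscheme of the closed fiber of
$X$. The latter has dimension at most $d - 1$. So the image $\eta_i \in X$ of
$\xi_i$ is one of its finitely many generic points, and
$\dim \cO_{X, \eta_i} = 1$.
By the Krull-Akizuki theorem, only finitely many valuation rings of the fraction
field dominate the one-dimensional domain $\cO_{X, \eta_i}/P_i\cO_{X, \eta_i}$,
and they are discrete.

Consequently one ring $V$ occurs as $V_i$ for infinitely many $i$.
It then receives compatible local homomorphisms from all the $A_i$.
Its residue field has transcendence degree at least $d - 1 \geq 1$ over $\kappa$.
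This contradicts \ref{val}.
\end{proof}

\section{Local case}
From now on $R/\gm$ is infinite and $I$ is a proper ideal.
Let $M$ be a finitely generated $R$-module of dimension $d$.
The deficiency module $\D^i(M)$ is the Matlis dual of $\lc{i}{\gm}{M}$.
It is a finitely generated $\widehat{R}$-module of dimension at most $i$,
and it is killed by $\ann M$. If $M$ has finite length, we put
$\hdeg(M) = \beta(M) = \len M$. For $d \geq 1$ we define recursively
\begin{eqnarray*}
\hdeg(M) & = & \e(M) + \sum_{i=0}^{d-1} \binom{d-1}{i} \hdeg(\D^i(M))\,, \\
\beta(M) & = & d + \e(M) - 1 + b(M)\,, \qquad \mbox{where }\;
b(M) = \sum_{i=0}^{d-1} \beta(\D^i(M))\,.
\end{eqnarray*}
The first number is the homological degree of \cite{v}.
If $M$ is Cohen-Macaulay, then $b(M) = 0$ and $\hdeg(M) = \e(M)$.

\begin{lem}\label{hdeg}
Let $d \geq 1$. Put $c = \dim \D^{d-1}(M)$, or $c = 0$ if $\D^{d-1}(M) = 0$. Then
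\[
\beta(M) \leq d + \hdeg(M) - 1 + \binom{c}{2} \leq \hdeg(M) + \binom{d}{2}\,.
\]
\end{lem}
\begin{proof}
Since $d + \e(M) - 1 \leq d \cdot \e(M)$, induction on $d$ gives
$\beta(M) \leq d \cdot \hdeg(M)$. For $0 \leq i \leq d - 2$ we therefore have
\[
\beta(\D^i(M)) \leq (i + 1) \hdeg(\D^i(M)) \leq \binom{d-1}{i} \hdeg(\D^i(M))\,.
\]
By induction on $d$ in the assertion itself,
$\beta(\D^{d-1}(M)) \leq \hdeg(\D^{d-1}(M)) + \binom{c}{2}$.
Adding up gives the first inequality. The second holds because $c \leq d - 1$.
\end{proof}

In \ref{fac}, \ref{kos} and \ref{bs} we assume that $R$ is complete.
We work in the derived category of $R$ and put
$(-)^\dagger = {\mathbf R}{\rm Hom}_R(-, \omega_R^\bullet)$,
so that $\D^i(M) = {\rm H}^{-i}(M^\dagger)$. For $d \geq 1$ let
\[
\varepsilon : M^\flat = (\tau_{>-d}\, M^\dagger)^\dagger \ra M
\]
be the dual of the truncation map. The complex $M^\flat$ is an iterated
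extension of the complexes $\D^i(M)^\dagger[-i]$ with $i < d$.
In particular it is zero when $M$ is Cohen-Macaulay.
This way of measuring the failure of the Cohen-Macaulay property goes back to
Roberts \cite{ro} and Schenzel \cite{sch}.

\begin{lem}\label{fac}
Let $C$ be a bounded complex with finitely generated cohomology such that
$\lc{i}{\gm}{C} = 0$ for $i > d$. Then every morphism $\theta : C \rightarrow M$
with $\lc{d}{\gm}{\theta} = 0$ factors through $\varepsilon$.
\end{lem}
\begin{proof}
By local duality $C^\dagger$ has no cohomology in degrees below $-d$, and
${\rm H}^{-d}(\theta^\dagger) = 0$. Hence the composition
$\D^d(M)[d] \rightarrow M^\dagger \rightarrow C^\dagger$ is zero.
So $\theta^\dagger$ factors through $\tau_{>-d}\, M^\dagger$, and we dualize back.
\end{proof}

Let $\ua = a_1, \dots, a_s$ be elements of $I$, where $s \geq 1$, and put
$\ga = (\ua)$. We write $\Kos(\ua)$ and $\Kos(\ua; M)$ for the Koszul complexes,
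and $\ua^*$ for the images of $\ua$ in $I/I^2$. Consider the condition
\[
(*) \qquad {\rm H}_i(\ua^*; \gr_I(M))_n = 0
\quad \mbox{for all $i > 0$ and $n \gg 0$.}
\]
It holds if $\ua^*$ is a filter-regular sequence on $\gr_I(M)$.
It also holds if $\ga$ is a reduction of $I$ on $M$, since then all Koszul
homology vanishes in large degrees.
General elements are chosen one after another, each with its image in a dense
open subset of $I/\gm I$. Their initial forms are filter-regular,
so they satisfy $(*)$.

\begin{lem}\label{kos}
Let $d \geq 1$ and assume $(*)$. Put $n = s + \e(M) - 1$ and
$L = I^nM \cap (\ga M :_M I^\infty)$. Then the natural morphism
$L \rightarrow M \rightarrow \Kos(\ua; M)$ factors through
$1 \otimes \varepsilon : \Kos(\ua) \otimes M^\flat \rightarrow \Kos(\ua; M)$.
\end{lem}
\begin{proof}
Suppose first that $I$ lies in every $P \in \Supp M$ with $\dim R/P = d$.
For such $P$ we have $\len M_P \leq \e(M) \leq n$, so $I^nM_P = 0$.
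Then $\dim L < d$, and the inclusion $L \rightarrow M$ factors through
$\varepsilon$ by \ref{fac}. This settles the first case.
In the remaining case $\theta_{n-s}$ factors through $\varepsilon$,
by \ref{van}, \ref{basic} (i) and \ref{fac}.
So it suffices to factor our morphism through $1 \otimes \theta_{n-s}$.

We use the notation of Section 2, and let $E \subseteq X$ be the exceptional
divisor. Let $x$ be a closed point of $X$. Then $x \in E$, as $I \subseteq \gm$.
Choose $u \in I$ generating $I\cO_{X,x}$. This element is regular on $\cF_x$,
and by $(*)$ the Koszul complex of $a_1/u, \dots, a_s/u$ on $\cF_x/u\cF_x$ is
acyclic. The long exact sequence of Koszul homology and Nakayama's lemma show
that the Koszul complex of these elements on $\cF_x$ is acyclic, and that $u$ is
regular on its zeroth homology. Hence
\[
0 \ra \cF(n-s) \ra \cdots \ra \cF(n-1)^{\oplus s} \ra \cF(n)
\]
is a resolution of a sheaf $\cE$ that has no nonzero section supported in $E$.

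Let $\cK$ be the component of degree $n$ of the Koszul complex of
$a_1t, \dots, a_st$ on $\cM$. It is the subcomplex of $\Kos(\ua; M)$ with terms
$\bigwedge^i R^s \otimes I^{n-i}M$.
Let $\cK'$ be the corresponding total complex with terms
$\bigwedge^i R^s \otimes C_{n-i}$. Tensoring the \v{C}ech complex of $\cM$ with
the Koszul complex, we obtain from (\ref{eq:tri}) an exact triangle
\[
\cK' \ra \cK \ra \RG(X, \cE) \ra \cK'[1]\,.
\]
The inclusion $L \subseteq I^nM$ defines a morphism $L \rightarrow \cK$.
On $X \setminus E = \Spec R \setminus {\rm V}(I)$ the sheaf $\cE$ is the one
associated to $M/\ga M$. So the section of $\cE$ given by an element of $L$ is
supported in $E$, and is therefore zero.
A morphism from a module to $\RG(X, \cE)$ is determined by its effect on
${\rm H}^0$. Thus $L \rightarrow \RG(X, \cE)$ is zero, and
$L \rightarrow \cK$ lifts to $\cK'$.
Finally $C_{n-i} \subseteq C_{n-s}$ for $i \leq s$, so the morphism
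$\cK' \rightarrow \cK \rightarrow \Kos(\ua; M)$ equals the composition
\[
\cK' \subseteq \Kos(\ua) \otimes C_{n-s}
\xrightarrow{\;1 \otimes \theta_{n-s}\;} \Kos(\ua; M)\,.
\]
This is the required factorization.
\end{proof}

We say that an element {\it annihilates} a complex if multiplication by it is
the zero morphism in the derived category. In an exact triangle, the product of
the annihilators of the two outer terms annihilates the middle term.

\begin{lem}\label{bs}
The following assertions hold.
\begin{itemize}
\item[{\rm (i)}]
If $\ga$ is a reduction of $I$ on $M$, then $I^{\beta(M)}$ annihilates
$\Kos(\ua; M)$.
\item[{\rm (ii)}]
If $d \geq 1$ and $\ga$ is a reduction of $I$ on $\D^i(M)$ for all $i < d$,
then $I^{b(M)}$ annihilates $\Kos(\ua) \otimes M^\flat$.
\end{itemize}
\end{lem}
\begin{proof}
We prove both by induction on $d$. For modules of finite length (i) is clear.
Let $d \geq 1$. By the self-duality of the Koszul complex,
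$\Kos(\ua) \otimes M^\flat$ is an iterated extension of shifts of the complexes
$\Kos(\ua; \D^i(M))^\dagger$ with $i < d$.
So (ii) follows from (i) in smaller dimensions.

In (i), the ideal $\ga$ is a reduction of $I$ modulo $\ann M$, and hence on each
$\D^i(M)$. If $s > d$, then after an invertible linear change of $\ua$ the
elements $a_1, \dots, a_d$ generate a reduction of $I$ on $M$.
As $\Kos(\ua; M) = \Kos(a_{d+1}, \dots, a_s) \otimes \Kos(a_1, \dots, a_d; M)$,
we may assume $s \leq d$.
Let $f \in I^{d + \e(M) - 1}$ and $g \in I^{b(M)}$, and let
$\iota : M \rightarrow \Kos(\ua; M)$ be the inclusion.
Since $\ga M :_M I^\infty = M$, multiplication by $f$ maps $M$ into the module
$L$ of \ref{kos}. So $f\iota$ factors through $\Kos(\ua) \otimes M^\flat$,
and $gf\iota = 0$ by (ii). The identity of $\Kos(\ua; M)$ is the composition of
$1 \otimes \iota$ with the multiplication
$\Kos(\ua) \otimes \Kos(\ua; M) \rightarrow \Kos(\ua; M)$.
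Therefore $gf$ annihilates $\Kos(\ua; M)$.
\end{proof}

We now drop the assumption that $R$ is complete.

\begin{thm}\label{sat}
Let $d \geq 1$ and $s \geq 1$. Suppose that $a_1, \dots, a_s \in I$ satisfy
$(*)$ and generate a reduction of $I$ on $\D^i(M)$ for all $i < d$. Then
\[
I^{b(M)} \cdot \big( I^{s + \e(M) - 1}M \cap (\ga M :_M I^\infty) \big)
\subseteq \ga M\,,
\]
and so $\ga M :_M I^\infty = \ga M :_M I^n$ for all
$n \geq s + \e(M) - 1 + b(M)$.
In particular, if $M$ is Cohen-Macaulay, then $(*)$ alone implies
\[
I^{s + \e(M) - 1}M \cap (\ga M :_M I^\infty) \subseteq \ga M\,.
\]
\end{thm}
\begin{proof}
We may pass to the completion. By \ref{kos} and \ref{bs} (ii), the product of
any element of $I^{b(M)}$ with the morphism $L \rightarrow \Kos(\ua; M)$ is zero.
Taking ${\rm H}^0$, we get $I^{b(M)}L \subseteq \ga M$.
The statement on colons follows because
$I^{s + \e(M) - 1}(\ga M :_M I^\infty) \subseteq L$.
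\end{proof}

\begin{thm}\label{main}
Let $d = \dim M \geq 2$, and let $a_1, \dots, a_d$ be general elements of $I$.
Then
\[
\jm_d(I, M) = \len M \big/ \big( ((a_1, \dots, a_{d-1})M :_M I^n) + a_dM \big)
\]
for all $n \geq \beta(M) - 1$. In particular the equality holds
\begin{itemize}
\item[{\rm (i)}]
for all $n \geq d + \e(M) - 2$ if $M$ is Cohen-Macaulay;
\item[{\rm (ii)}]
for all $n \geq d + \hdeg(M) - 2 + \binom{c}{2}$ in general,
with $c$ as in {\rm \ref{hdeg}}.
\end{itemize}
\end{thm}
\begin{proof}
By \cite[3.6]{nu} the equality holds with $I^\infty$ in place of $I^n$.
The general elements $a_1, \dots, a_{d-1}$ satisfy $(*)$.
They also generate a reduction of $I$ on each $\D^i(M)$ with $i < d$,
since these modules have dimension at most $d - 1$.
Now apply \ref{sat} with $s = d - 1$, and note that
$s + \e(M) - 1 + b(M) = \beta(M) - 1$.
Then (i) is immediate, and (ii) follows from \ref{hdeg}.
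\end{proof}

\begin{rem}\label{iff}
{\rm
Let $\ga = (a_1, \dots, a_{d-1})$ and
$H_n = (\ga M :_M I^\infty)/(\ga M :_M I^n)$.
The general element $a_d$ is regular on $M/(\ga M :_M I^\infty)$.
So for any $n$ the length in (\ref{eq:lf}) equals
$\jm_d(I, M) + \len H_n/a_dH_n$.
By Nakayama's lemma, (\ref{eq:lf}) holds for a given $n$ if and only if $H_n = 0$.
}
\end{rem}

The next corollary removes the saturations from the formulas for the
multiplicity sequence and the polar multiplicities in \cite[2.1]{ptuv} and
\cite[Theorem C]{cpu}, when the ring is Cohen-Macaulay.

\begin{cor}\label{polar}
Let $R$ be Cohen-Macaulay of positive dimension, and let $a_1, a_2, \dots$ be
general elements of $I$. Then for every $s \geq 1$,
\[
(a_1, \dots, a_s) :_R I^\infty = (a_1, \dots, a_s) :_R I^{s + \e(R) - 1}\,.
\]
\end{cor}
\begin{proof}
This is \ref{sat} with $M = R$.
\end{proof}

\begin{cor}\label{skoda}
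Let $\dim R \geq 1$ and let $J$ be a proper ideal generated by $s \geq 1$
elements. Then $(\overline{J})^{\beta(R)} \subseteq J$.
If $R$ is Cohen-Macaulay, then $(\overline{J})^{s + \e(R) - 1} \subseteq J$.
\end{cor}
\begin{proof}
Take $I = \overline{J}$, $\ga = J$ and $M = R$. The first inclusion follows from
\ref{bs} (i) after completion, and the second from \ref{sat}.
\end{proof}

\begin{rem}
{\rm
In \ref{skoda} one cannot replace $(\overline{J})^n$ by the ideal
$\overline{J^n}$ of the Brian\c{c}on-Skoda theorem. Indeed, the ring
$\kappa[[t^2, t^{2r+1}]]$ has dimension one and multiplicity two, while
$t^{2r+1} \in \overline{J^r} \setminus J$ for $J = (t^2)$.
}
\end{rem}

\section{Examples}
Let $\kappa$ be any infinite field. Our first example shows that the exponents
in \ref{main} (i) and \ref{polar} are optimal. The second shows that
\ref{main} (i) has no analogue in terms of dimension and multiplicity for rings
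that are not Cohen-Macaulay.

\begin{ex}\label{sharp}
Let $d \geq 2$, $e \geq 1$ and $s = d - 1$. Put
\begin{eqnarray*}
R & = & \kappa[[x_1, \dots, x_s, y, z]]/(z^e - x_1^{se+1})\,, \\
I & = & \big( (x_1, \dots, x_s)^s + (z) \big) \cdot (x_1, \dots, x_s, y)\,.
\end{eqnarray*}
Then $R$ is a Cohen-Macaulay domain of dimension $d$ and multiplicity $e$,
and $\jm_d(I, R) \neq 0$. For general elements of $I$, the formula
{\rm (\ref{eq:lf})} holds if and only if $n \geq d + e - 2$.
\end{ex}
\begin{proof}
The ring $R$ is a hypersurface of order $e$, and it is a domain because $e$ and
$se + 1$ are coprime. It is finite and free over
$\kappa[[x_1, \dots, x_s, y]]$.
As $z$ is integral over $(x_1, \dots, x_s)^s$, the ideal
$(x_1, \dots, x_s)^s(x_1, \dots, x_s, y)$ is a reduction of $I$.
It is generated by monomials of one degree, among which
$x_1^sx_1, \dots, x_1^sx_s, x_1^sy$ are algebraically independent.
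So $I$ has analytic spread $d$, and $\jm_d(I, R) \neq 0$ by \cite[3.1]{nu}.

Let $\gp = (x_1, \dots, x_s, z)$ and $A = R_\gp$.
Give each $x_i$ weight $1$ and $z$ weight $s$, and let $F_j \subseteq A$ be
generated by the monomials in these variables of weight at least $j$.
Then $I^nA = F_{sn}$ for all $n \geq 0$, and
\[
\gr_F(A) = \kappa((y))[x_1, \dots, x_s, z]/(z^e)\,.
\]
Let $a_1, \dots, a_s$ be general elements of $I$ and $\ga = (a_1, \dots, a_s)$.
Modulo $z$, the class of $a_i$ in $F_s/F_{s+1}$ is $yf_i$, where $f_i$ is a form
of degree $s$ in $x_1, \dots, x_s$ with coefficients in $\kappa[[y]]$.
At $y = 0$ the $f_i$ become general forms, so their resultant is not zero.
Hence the initial forms of $a_1, \dots, a_s$ are a regular sequence in
$\gr_F(A)$. Therefore $\gr_F(A/\ga A)$ is an Artinian complete intersection,
whose socle has degree
\[
(se + s^2) - 2s = s(s + e - 2) = s(d + e - 3)\,.
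\]
This shows $I^{d+e-3}A \not\subseteq \ga A$.
So for $n \leq d + e - 3$ we have $(\ga :_R I^n) + a_dR \subseteq \gp$,
and the length in (\ref{eq:lf}) is infinite.
For $n \geq d + e - 2$ the formula holds by \ref{main}.
\end{proof}

\begin{ex}\label{noncm}
Let $d \geq 2$ and $r \geq 1$. Put
\[
R = \kappa[[z^2, x_2, \dots, x_d, z^{2r+1}, x_2^rz]]
\subseteq T = \kappa[[z, x_2, \dots, x_d]]
\]
and $I = (z^2, x_2, \dots, x_d)R$. Then $R$ is a domain of dimension $d$ and
multiplicity $2$. For general elements of $I$, the formula {\rm (\ref{eq:lf})}
fails whenever $n < r$.
\end{ex}
\begin{proof}
Put $x_1 = z^2$, $S = \kappa[[x_1, \dots, x_d]]$ and $\gq = (x_1^r, x_2^r)S$,
and let $\gn$ be the maximal ideal of $S$.
Then $R = S \oplus \gq z$, and $I = \gn R$ is a reduction of $\gm$.
So $\e(R) = 2$. The ideal $\gc = \gq \oplus \gq z$ of $R$ satisfies
$T/R \cong R/\gc = S/\gq$, and this ring is Gorenstein of dimension $d - 2$.
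It follows that $R$ has depth $d - 1$ and that $\D^{d-1}(R) \cong R/\gc$.

General elements $a_1, \dots, a_{d-1}$ of $I$ form a regular sequence.
With $\ga = (a_1, \dots, a_{d-1})$ we thus have
\[
H := (\ga :_R I^\infty)/\ga = \lc{0}{\gm}{R/\ga}
\cong {\rm Hom}_R(R/\ga,\, \lc{d-1}{\gm}{R})\,.
\]
The Matlis dual of $H$ is $R/(\gc + \ga) = S/(\gq + \ga')$, where
$\ga' \subseteq \gn$ is generated by $d - 1$ elements.
If $I^{r-1}H = 0$, then $\gn^{r-1} \subseteq \gq + \ga' \subseteq \gn^r + \ga'$.
By Nakayama's lemma $\gn^{r-1} \subseteq \ga'$, which contradicts Krull's height
theorem. Hence $I^{r-1}H \neq 0$, and the assertion follows from \ref{iff}.
\end{proof}

\end{document}
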